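\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cr}{\mathsf{C}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\jt}{\langle\theta\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Vertices of the $O(N)$ $S$-matrix monolith}
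\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vertices of the convex set of two-dimensional $O(N)$ $S$-matrices, $N>2$, allowed by analyticity, crossing symmetry and unitarity, and of its three-dimensional projections known as monoliths. The only vertices are the two free theories. In particular, contrary to the conjecture of He, Irrgang and Kruczenski, the nonlinear sigma model is not a vertex. We show that its normals span a hyperplane, and that in the missing direction the corner is rounded by an amount smaller than any power of the tilt.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}\label{intro}

The $S$-matrix bootstrap seeks to recover scattering amplitudes from analyticity, crossing symmetry and unitarity. In two dimensions, these conditions can be supplemented by the Yang--Baxter equation, and in this way A.~B. and Al.~B. Zamolodchikov \cite{ZZ} found the $S$-matrix of the $O(N)$ nonlinear sigma model. If the Yang--Baxter equation is dropped and unitarity is imposed as an inequality, the allowed amplitudes form an infinite-dimensional convex set. Paulos, Penedones, Toledo, van Rees and Vieira \cite{P} observed that integrable theories reappear when linear functionals are maximized over such sets. This raised the problem of identifying the convex-geometric property which singles them out.

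The basic example is an $O(N)$ vector multiplet without bound states, studied by He, Irrgang and Kruczenski \cite{HIK}, C\'ordova and Vieira \cite{CV}, and Paulos and Zheng \cite{PZ}. The authors of \cite{HIK} conjectured that the sigma model is a vertex of the allowed set, so that it maximizes a full cone of functionals, and they proposed this as its defining property. They also reported further, non-integrable vertices and asked whether their existence can be confirmed; see \cite[Sect. 4.2]{HIK}. C\'ordova, He, Kruczenski and Vieira \cite{CHKV} then computed the set of values of the allowed amplitudes at one point. This is a three-dimensional body, the \emph{monolith}, which flattens to a planar \emph{slate} at the crossing symmetric point. They identified the free theories and the sigma model as vertices of the monolith and as kinks of the slate, and described the periodic solution of the Yang--Baxter equation \cite{HST} as a borderline case. For related developments see \cite{CCGV,GHV,KM}. The kink at the free theory was proved in \cite[Sect. 3]{CHKV}. To our knowledge, the evidence for all interacting vertices is numerical.

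In this paper, we find all vertices for every $N>2$. Our main result, Theorem \ref{main}, states that the full convex set and each monolith have exactly two vertices, the free theories $S=\pm1$. Hence the conjecture of \cite{HIK} is false, and there are no other interacting vertices, integrable or not. No assumption is made on the boundary regularity or on the high energy behavior of the amplitudes, apart from boundedness.

We also measure how close the sigma model comes to being a vertex. By Theorem \ref{sigma}, the functionals which it maximizes span a subspace of codimension exactly one. If a suitable such functional is tilted by $\varepsilon$ out of this subspace, the sigma model misses the maximum by an amount lying between two quantities of the form
$$
\exp\big(-c\,|\varepsilon|^{-(N-2)/(2N)}\big),\qquad c>0.
$$
A rounding of this kind is very hard to tell from a corner numerically. The same theorem implies that the slate has no kink at the sigma model; see Corollary \ref{slate}. We do not classify the kinks of the slate at other points.

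Our starting point is the classical duality for extremal problems in Hardy spaces \cite[Ch. 8]{D}, whose bootstrap form was introduced in \cite{CHKV}. At a vertex, the dual problem has three independent solutions. We compare their determinant with a cubic polynomial in the amplitudes, which is odd under crossing and whose phase is controlled by unitarity. The comparison forces the ratios of the amplitudes of an interacting vertex to have a high energy limit which crossing forbids. For the sigma model, we construct all three dual solutions and find that one of them grows too fast, by a power of the logarithm of the energy.

\section{Admissible $S$-matrices}\label{sec02}

In this section, we define the convex sets under consideration and describe their normals by boundary densities; see Proposition \ref{dual}. The setting is that of \cite{CHKV,HIK}.

Fix a real number $N>2$. We write vectors in $\CC^3$ as $X=(X_0,X_-,X_+)$, where the indices refer to the singlet, antisymmetric and symmetric traceless channels. We also use the coordinates $\sigma_1,\sigma_2,\sigma_3$ given by
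\begin{equation}\label{sig}
X_0=N\sigma_1+\sigma_2+\sigma_3,\qquad X_-=\sigma_2-\sigma_3,\qquad X_+=\sigma_2+\sigma_3 .
\end{equation}
The \emph{crossing matrix} $\Cr$ is the involution which exchanges $\sigma_1$ and $\sigma_3$. The vectors
$$
e_1=(1,1,1),\qquad e_2=(N+1,-1,1),\qquad e_3=(N-1,1,-1)
$$
satisfy $\Cr e_1=e_1$, $\Cr e_2=e_2$ and $\Cr e_3=-e_3$. The products $X\cdot Y$ and $X\times Y$ are complex bilinear and are taken in the coordinates $X_0,X_-,X_+$. For any $3\times3$ matrix $\Mb$ we have
\begin{equation}\label{cross}
\Mb^t\,(\Mb X\times \Mb Y)=(\det\Mb)\,X\times Y.
\end{equation}

Let $\Sigma=\{\theta\in\CC:0<\im\theta<\pi\}$ be the physical strip. Denote by $\Oc$ the real vector space of all holomorphic maps $X\colon\Sigma\to\CC^3$ such that
\begin{equation}\label{sym}
X(i\pi-\theta)=\Cr X(\theta)\qquad\text{and}\qquad X(-\bar\theta)=\overline{X(\theta)},
\end{equation}
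with the topology of locally uniform convergence. Let $\Oc'$ be its continuous dual. Thus $\Oc'$ contains the real and imaginary parts of all values and derivatives at points of $\Sigma$. On the subspace $\Hc\subset\Oc$ of bounded maps we use the norm $\|X\|=\max_a\|X_a\|_{L^\infty(\RR)}$, computed from the boundary values on the physical line $\RR$.

\begin{defn}
The set of \emph{admissible $S$-matrices} is $\Sc=\{S\in\Hc:\|S\|\leqslant1\}$. For $0<\tau\leqslant\pi/2$ let
$$
\Mc_\tau=\{S(i\tau):S\in\Sc\}\subset\RR^3 .
$$
This set is called the \emph{monolith} if $\tau<\pi/2$ and the \emph{slate} if $\tau=\pi/2$.
\end{defn}

The values $\pi/2<\tau<\pi$ give nothing new, due to \eqref{sym}. The slate lies in the plane spanned by $e_1$ and $e_2$.

\begin{defn}
For $\Phi\in\Oc'$ write $\|\Phi\|=\sup_{\Sc}\Phi$. The \emph{normal cone} at $S\in\Sc$ is
$$
\Nc(S)=\{\Phi\in\Oc':\Phi(S)=\|\Phi\|\},
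$$
and $S$ is a \emph{vertex} of $\Sc$ if $\Nc(S)$ spans $\Oc'$. A point of the monolith is a \emph{vertex} if three linearly independent linear forms attain their maxima there. A point of the slate is a \emph{kink} if two linearly independent linear forms on its plane do so.
\end{defn}

It is convenient to pass to the variable $z=\sinh\theta$, which identifies the quotient of $\Sigma$ by $\theta\mapsto i\pi-\theta$ with the upper half-plane $\HH$. Holomorphic functions invariant under this involution will be regarded as functions of $z$. On the physical line we write $x=\sinh\theta$ and use $\theta$ and $x$ interchangeably. Introduce the probability measure
$$
d\lambda=\frac{d\theta}{\pi\cosh\theta}=\frac{dx}{\pi(1+x^2)}.
$$
Let $\Oc_0$ be the real algebra of holomorphic functions on $\HH$ such that $f(-\bar z)=\overline{f(z)}$. Every bounded holomorphic function on $\HH$ is a complex linear combination of two bounded elements of $\Oc_0$. The function $\omega=i\cosh\theta/(z+i)$ maps $\Sigma$ conformally onto the unit disc and changes sign under $\theta\mapsto i\pi-\theta$. Hence the elements of $\Oc$ are exactly the sums
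\begin{equation}\label{dec}
X=f_1e_1+f_2e_2+f_3\,\omega\, e_3\qquad\text{with}\quad f_1,f_2,f_3\in\Oc_0,
\end{equation}
and $X$ is bounded if and only if all $f_j$ are bounded.

We write $A\lesssim B$ if $A$ is at most a constant multiple of $B$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We shall use the following standard facts; see \cite{D} and \cite[Ch. I, II]{G}.
\begin{enumerate}
\item[(H1)] A nonzero bounded holomorphic function has nonzero boundary values almost everywhere. If a holomorphic function is bounded near a boundary interval and real almost everywhere on it, then it continues across the interval by reflection.
\item[(H2)] A finite complex measure on $\RR$ is absolutely continuous if it annihilates all functions which are holomorphic in $\HH$, continuous on $\overline\HH$ and vanish at infinity. This is the F. and M. Riesz theorem.
\item[(H3)] A function in $L^\infty(\RR)$ is the boundary value of a bounded holomorphic function on $\HH$ if, with respect to the harmonic measure at some $z_0\in\HH$, it annihilates all bounded holomorphic functions vanishing at $z_0$.
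\item[(H4)] If a nonzero bounded holomorphic function on the disc continues holomorphically across an open arc, then so does every inner divisor of it.
\item[(H5)] If $h$ is holomorphic in $\HH$ and $\re h>0$, then $|h(z)|\lesssim(1+|z|)^2/\im z$ and the boundary value of $\re h$ belongs to $L^1(\lambda)$.
\item[(H6)] If $f$ is bounded and holomorphic in $\Sigma$ and its boundary value $f(\xi)$ tends to $0$ as $\xi\to+\infty$, then $f(\xi+i\pi/2)\to0$. This follows from the two-constants theorem.
\end{enumerate}

\begin{lem}\label{scalar}
For every continuous linear functional $\varphi\colon\Oc_0\to\RR$ there exists a real even continuous function $k_\varphi$ on $\RR$ such that $k_\varphi(x)=\varphi(-iz)+O(x^{-2})$ as $|x|\to\infty$ and
$$
\varphi(f)=\int k_\varphi f\,d\lambda\qquad\text{for all }f\in\Oc_0\text{ with }|f(z)|\lesssim(1+|z|)^{1/2}.
$$
\end{lem}

\begin{proof}
For such $f$, the boundary value of $\re f$ is even and that of $\im f$ is odd. Therefore the Schwarz integral formula takes the form
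\begin{equation}\label{schwarz}
f(z)=\int\kappa_x(z)\re f(x)\,d\lambda(x),\qquad\text{where}\quad\kappa_x(z)=-iz\,\frac{1+x^2}{x^2-z^2}.
\end{equation}
We have $\kappa_x\in\Oc_0$ and $\kappa_x=-iz+O(x^{-2})$ locally uniformly in $\HH$. It remains to set $k_\varphi(x)=\varphi(\kappa_x)$.
\end{proof}

A \emph{density} of $\Phi\in\Oc'$ is a $\lambda$-integrable map $M\colon\RR\to\CC^3$ such that $M(-\theta)=\overline{M(\theta)}$ and
$$
\Phi(X)=\int M\cdot X\,d\lambda\qquad\text{for all }X\in\Hc.
$$
Apply Lemma \ref{scalar} to the functionals $f\mapsto\Phi(fe_1)$, $\Phi(fe_2)$, $\Phi(f\cosh\theta\,e_3)$, and let $k_1,k_2,k_3$ be the resulting functions. By \eqref{dec}, the equations $M\cdot e_1=k_1$, $M\cdot e_2=k_2$ and $M\cdot e_3=k_3/\cosh\theta$ define a density of $\Phi$. This gives the following corollary.

\begin{kor}\label{real}
Every $\Phi\in\Oc'$ has a real bounded density.
\end{kor}

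The next proposition is the duality principle of \cite[Sect. 3]{CHKV}. We include a proof, as we need the dual extremum to be attained and to be bounded.

\begin{pro}\label{dual}
Let $S\in\Sc$ and $\Phi\in\Oc'$. Then $\Phi\in\Nc(S)$ if and only if $\Phi$ has a bounded density $M$ such that $M_aS_a=|M_a|$ almost everywhere for $a=0,-,+$.
\end{pro}

\begin{proof}
If such a density exists, then $\Phi(X)\leqslant\sum_a\int|M_a|\,d\lambda=\Phi(S)$ for all $X\in\Sc$.

Conversely, let $\Phi\in\Nc(S)$. Denote by $\mathcal A\subset\Hc$ the space of all sums \eqref{dec} such that the $f_j$ are continuous on $\overline\HH$ and vanish at infinity. By the Hahn--Banach theorem, there are complex measures $\nu_a$ on $\RR$ with $\sum_a\|\nu_a\|\leqslant\|\Phi\|$ and $\Phi(X)=\re\int X\cdot d\nu$ on $\mathcal A$. After averaging $\nu$ with the complex conjugate of its reflection, we may omit the real part. Let $M^\circ$ be a density from Corollary \ref{real}. The measure $\nu-M^\circ\lambda$ annihilates the complex span of $\mathcal A$, so (H2) and \eqref{dec} give $\nu=M\lambda$ for some integrable $M$. Any $X\in\Hc$ is a limit of elements of $\mathcal A$, both in $\Oc$ and boundedly almost everywhere on $\RR$: replace $f_j(z)$ by $f_j(z+i/r)\,ir/(z+ir)$ and let $r\to\infty$. Thus $M$ is a density of $\Phi$. Since
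$$
\sum_a\int|M_a|\,d\lambda\leqslant\|\Phi\|=\sum_a\int M_aS_a\,d\lambda,
$$
we get $M_aS_a=|M_a|$ almost everywhere.

Finally, let $\varphi(f)=\Phi(fS)$. The real function $\sum_a|M_a|-k_\varphi$ annihilates all bounded $f\in\Oc_0$ with respect to $\lambda$. Hence it annihilates all bounded holomorphic functions and their conjugates, so it is zero. As $k_\varphi$ is bounded, so is $M$.
\end{proof}

\section{Sigma model $S$-matrix}\label{sec03}

In this section, we solve the dual equations for the sigma model and find the span of its normal cone. The proof of Theorem \ref{main} does not depend on these results.

\subsection{Dual amplitudes}

Set
$$
\mu=\frac2{N-2},\qquad\gamma=N\mu=2+2\mu,\qquad u=\frac{\theta}{i\pi},\qquad w=u-\frac12,\qquad\jt=1+|\theta|.
$$
The physical strip is now $0<\re u<1$, the physical line is $\re u=0$ and crossing is $u\mapsto1-u$. We write $\partial=d/du$. Let $g=G_1G_\mu$, where
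$$
G_s(u)=\frac{\Gamma\big(\frac{s+u}2\big)\,\Gamma\big(\frac{s+1-u}2\big)}{2\,\Gamma\big(\frac{s+1+u}2\big)\,\Gamma\big(\frac{s+2-u}2\big)}.
$$
The function $g$ is holomorphic and has no zeros in a slightly wider strip. It satisfies
\begin{equation}\label{geq}
g(1-u)=g(u)\qquad\text{and}\qquad g(u)g(-u)=\frac1{(1-u^2)(\mu^2-u^2)}.
\end{equation}
The sigma model $S$-matrix \cite{ZZ} is
\begin{equation}\label{Shat}
\Sh=g(u)\,\big(-(1+u)(u+\mu),\ (1-u)(u+\mu),\ (1-u)(u-\mu)\big).
\end{equation}
Equivalently, $(\sigma_1,\sigma_2,\sigma_3)=g(u)\,(-\mu u,\,u(1-u),\,-\mu(1-u))$. By Stirling's formula, $g$ has an asymptotic expansion in even powers of $w^{-1}$ as $|\im u|\to\infty$,
\begin{equation}\label{gas}
g=-w^{-2}\Big(1+\big(\tfrac14+\tfrac{\mu^2}2\big)w^{-2}+O(w^{-4})\Big),
\end{equation}
where the second coefficient is determined by \eqref{geq}. The expansion is uniform in the wider strip and may be differentiated. By \eqref{geq} and \eqref{gas}, we have $\Sh\in\Sc$, $|\Sh_a|=1$ on the physical line, and $\Sh\to e_1$ at both ends of the strip.

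Call a function \emph{regular} if it is holomorphic in $\Sigma$, continuous on $\overline\Sigma$ and real for real $u$. A scalar function $f$ has \emph{parity} $\pm$ if $f(1-u)=\pm f(u)$, and a covector $M$ has parity $\pm$ if $M(1-u)=\pm\Cr^tM(u)$.

\begin{lem}\label{cauchy}
Let $p>0$ and let $j(\theta)$ be a real odd $C^1$ function on $\RR$ with $|j|+|j'|\lesssim\jt^{-p-1}$. There exist regular functions $\nu_\pm$ of parity $\pm$ such that $\im\nu_\pm=j$ on $\RR$ and $|\nu_\pm|\lesssim\jt^{-p}$ on $\overline\Sigma$.
\end{lem}

\begin{proof}
Regard $j$ as a function of $x$ and set
$$
\nu_+=\frac2\pi\int_0^\infty\frac{x\,j(x)}{x^2-z^2}\,dx,\qquad
\nu_-=\frac{2\cosh\theta}\pi\int_0^\infty\frac{x\,j(x)}{\sqrt{1+x^2}\,(x^2-z^2)}\,dx.
$$
All assertions except the estimate follow from the Sokhotski--Plemelj formula. Let $R=|z|$ be large, so that $\jt\asymp L:=\log R$. By symmetry, we may assume $\re z\geqslant0$. For both functions, the ranges $x<\sqrt R$, $\sqrt R<x<R/2$ and $x>2R$ contribute $O(R^{-1/2})$, $O(L^{-p-1})$ and $O(L^{-p})$, respectively. After the substitution $x=Rt$, the remaining part is the Cauchy integral over $[1/2,2]$ of a function with $C^1$ norm $O(L^{-p-1})$. It is evaluated at the point $z/R$, which stays away from the endpoints, so it is $O(L^{-p-1})$.
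\end{proof}

The use of $\Sh$ and $\partial\Sh$ to solve the linearized unitarity equations goes back to \cite[Sect. 4.1]{HIK}. We complete these two vectors to a basis.

\begin{pro}\label{frame}
There exist a regular $Y\in\Hc$ and regular covectors $M^1,M^2,M^3$ of parities $+,-,+$ with the following properties.
\begin{enumerate}
\item At every point of $\overline\Sigma$, the vectors $\Sh,\partial\Sh,Y$ form a basis, with the dual basis $M^1,M^2,M^3$.
\item The functions $D^j_a=M^j_a\Sh_a$ and $Y_a/\Sh_a$ are real on the physical line.
\item On $\overline\Sigma$ we have $|M^2|\lesssim\jt^2$, $|M^3|\lesssim\jt^\gamma$, $|Y|\lesssim\jt^{-\gamma}$ and
\begin{equation}\label{lim}
M^1=\frac1{2N^2}\big(2,\ N(N-1),\ (N+2)(N-1)\big)+O(\jt^{-1}).
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
Given scalar functions $\alpha,\beta,n$, define the covector $M=M[\alpha,\beta,n]$ by $M\cdot X=m_1\sigma_1+m_2\sigma_2+m_3\sigma_3$, where
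$$
\mu g\,m_1=(1-u)^2n-\alpha-(1-u)\beta,\qquad g\,m_2=n,\qquad\mu g\,m_3=u^2n-\alpha+u\beta.
$$
Its components are $M_0=m_1/N$, $M_-=(m_2-m_3)/2$ and $M_+=(m_2+m_3)/2-m_1/N$. If $\alpha,n$ have parity $\pm$ and $\beta$ has parity $\mp$, then $M$ has parity $\pm$. Substitution gives
\begin{equation}\label{pair}
M\cdot\Sh=\alpha,\qquad M\cdot\partial\Sh=\beta+\alpha\,\frac{\partial g}g,\qquad
M_0\Sh_0=-\frac{g\,m_1}N\,(1+u)(u+\mu).
\end{equation}
On the physical line the functions $l_a=\partial\Sh_a/\Sh_a$ are real, and $l_--l_+=2\mu/(\mu^2-u^2)\neq0$. Therefore, if the three expressions in \eqref{pair} are real on this line, then so are all $M_a\Sh_a$.

First, let
$$
M^3=M[0,0,H],\qquad\text{where}\quad H=\frac{\Gamma(\mu+u)\,\Gamma(\mu+1-u)}{\Gamma(1+u)\,\Gamma(2-u)}.
$$
The function $H$ has parity $+$ and $|H|\asymp\jt^{2\mu-2}$ on $\overline\Sigma$, so $|M^3|\lesssim\jt^\gamma$. Moreover,
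\begin{equation}\label{D3}
D^3_0=-\frac{1-u^2}{N\mu}\cdot\frac{\Gamma(\mu+1+u)\,\Gamma(\mu+1-u)}{\Gamma(1+u)\,\Gamma(1-u)}.
\end{equation}
On the physical line this function is real, satisfies $|D^3_0|\asymp\jt^\gamma$ and has bounded logarithmic derivative.

Next, consider $A=M[1,-\partial g/g,\,g+cg^2]$ with $c=-\mu/N-\mu^2/2$. By \eqref{gas}, its first coefficient satisfies
$$
\mu g\,m_1=\Big(c+\frac{\mu^2}2\Big)w^{-2}-c\,w^{-3}+O(w^{-4})
=-\frac\mu N\,w^{-2}\Big(1-\frac{2+\mu}w+O(w^{-2})\Big).
$$
Hence $(m_1,m_2,m_3)=(1/N,1,1/N)+O(w^{-1})$, so $A$ has the asymptotics \eqref{lim}. Since $(1+u)(u+\mu)=w^2+(2+\mu)w+O(1)$, we also get $A_0\Sh_0=N^{-2}+O(w^{-2})$. Thus Lemma \ref{cauchy} applies to $j=\im(A_0\Sh_0)/D^3_0$ with $p=\gamma+1$. We set $M^1=A-\nu_+M^3$. Then $D^1_0$ is real on the physical line and \eqref{lim} holds.

Now consider $B=M[0,1,wg]$. In this case $\mu g\,m_1=\frac12+O(w^{-1})$, so $|B|\lesssim\jt^2$ and $B_0\Sh_0=-w^2/(2N\mu)+O(w)$. On the physical line, $\im(B_0\Sh_0)$ and its derivative are $O(\jt)$. Thus Lemma \ref{cauchy} applies to $j=\im(B_0\Sh_0)/D^3_0$ with $p=\gamma-2>0$. We set $M^2=B-\nu_-M^3$. Then $D^2_0$ is real on the physical line and $|M^2|\lesssim\jt^2$.

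Let $\Mb$ be the matrix with rows $M^1,M^2,M^3$. By \eqref{pair} we have $\Mb\Sh=(1,0,0)$ and $\Mb\,\partial\Sh=(0,1,0)$. In particular, all $D^j_a$ are real on the physical line. By \eqref{cross}, $M^3=(\det\Mb)\,\Sh\times\partial\Sh$. Comparing the components $M^3_0=(1-u)^2H/(N\mu g)$ and $(\Sh\times\partial\Sh)_0=2\mu(1-u)^2g^2$, we find
$$
\det\Mb=\frac H{2N\mu^2g^3},\qquad\text{so that}\quad|\det\Mb|\asymp\jt^{\gamma+2}\quad\text{on }\overline\Sigma.
$$
Hence $Y=M^1\times M^2/\det\Mb$ is regular and satisfies (1) and (3). The vector $\Cr Y(1-u)$ solves the same system $\Mb Y=(0,0,1)$ as $Y(u)$, so $Y\in\Hc$. On the physical line, the numbers $Y_a/\Sh_a$ solve an invertible real system with the matrix $(D^j_a)$, so they are real.
\end{proof}

\subsection{Normal cone}

Define
$$
W=-i\sinh\theta\;Y\in\Oc.
$$
As $M^3\cdot Y=1$, the vector $W(\theta)$ is nonzero for every $\theta\in\Sigma$, and $W$ is unbounded.

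\begin{thm}\label{sigma}
The span of $\Nc(\Sh)$ is the hyperplane $\{\Phi\in\Oc':\Phi(W)=0\}$. Moreover, there exists $\Phi_0\in\Nc(\Sh)$, depending on finitely many derivatives at $\theta=i\pi/2$, with the following property. For $\Phi\in\Oc'$ and real $\varepsilon$ let
$$
\Delta(\varepsilon)=\|\Phi_0+\varepsilon\Phi\|-(\Phi_0+\varepsilon\Phi)(\Sh).
$$
If $\Phi(W)=0$, then $\Delta(\varepsilon)=0$ for all small $\varepsilon$. Otherwise, there exist $c_1,c_2>0$ such that for all small $\varepsilon\neq0$
\begin{equation}\label{gap}
\exp\big(-c_1|\varepsilon|^{-1/\gamma}\big)\leqslant\Delta(\varepsilon)\leqslant\exp\big(-c_2|\varepsilon|^{-1/\gamma}\big),\qquad\text{where}\quad\gamma=\frac{2N}{N-2}.
\end{equation}
\end{thm}

\begin{proof}
We first show that every normal annihilates $W$. Write $y_a=Y_a/\Sh_a$, and choose $K$ such that $|y_a|\leqslant K\jt^{-\gamma}$ on $\RR$. For real $t$ and $R>1$ consider
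\begin{equation}\label{test}
X=\Sh-f_R\,(\Sh-tY)\in\Hc,\qquad\text{where}\quad f_R=\frac z{z+iR}.
\end{equation}
On the physical line $y_a$ is real and $\re f_R=|f_R|^2$, so that
$$
|X_a|^2=1+|f_R|^2\,(t^2y_a^2-1).
$$
Suppose that $\log R\geqslant4(K|t|)^{1/\gamma}$. If $|x|\geqslant R^{1/4}$, then $|\theta|\geqslant\frac14\log R$, and so $|ty_a|\leqslant1$. If $|x|<R^{1/4}$, then $|f_R|^2\leqslant R^{-3/2}$. Hence $\|X\|\leqslant1+K^2t^2R^{-3/2}$. Also, $f_R=-iz/R+O(R^{-2})$ locally uniformly. For $\Psi\in\Oc'$, the inequality $\Psi(X)\leqslant\|\Psi\|\,\|X\|$ now gives
\begin{equation}\label{low}
\|\Psi\|-\Psi(\Sh)\geqslant\frac{t\,\Psi(W)-\Psi(-iz\Sh)}R-K'\,\frac{1+t^2}{R^{3/2}}.
\end{equation}
The constant $K'$ does not depend on $t$ and $R$, and it is uniform when $\Psi$ ranges over a line segment. If $\Psi\in\Nc(\Sh)$, the left hand side is zero. Multiplying by $R$ and letting $R\to\infty$, we get $t\,\Psi(W)\leqslant\Psi(-iz\Sh)$ for all real $t$. Thus $\Psi(W)=0$.

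Next, we construct densities adapted to $\Sh$. By Proposition \ref{frame}, every $X\in\Oc$ equals
\begin{equation}\label{dec2}
X=f_1\Sh+f_2\cosh\theta\,\partial\Sh+f_3Y,\qquad f_1=M^1\cdot X,\quad f_2=\frac{M^2\cdot X}{\cosh\theta},\quad f_3=M^3\cdot X.
\end{equation}
Here $f_j\in\Oc_0$ because of the parities. If $X$ is bounded, the $f_j$ grow at most like a power of $\log|z|$. Given $\Phi\in\Oc'$, apply Lemma \ref{scalar} to $f\mapsto\Phi(f\Sh)$, $\Phi(f\cosh\theta\,\partial\Sh)$, $\Phi(fY)$, and call the resulting functions $k_1,k_2,k_3$. Since $k_3=\Phi(W)+O(x^{-2})$, we obtain the density
\begin{equation}\label{Mphi}
M^\Phi=k_1M^1+\frac{k_2M^2}{\cosh\theta}+k_3M^3=\Phi(W)\,M^3+O(1)
\end{equation}
of $\Phi$, for which all $M^\Phi_a\Sh_a$ are real.

Let us define $\Phi_0$. At every point of the physical line, the components of $D^1$ sum to $1$, while $D^2,D^3$ form a basis of the real vectors whose components sum to $0$. All three are even in $\theta$. By \eqref{lim}, there exist $c>0$ and a continuous even map $D\colon\RR\to\RR^3$ which equals $D^1$ outside a compact set and satisfies $\sum_aD_a=1$ and $D_a\geqslant2c$. Write
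$$
D=D^1+\frac{\psi_2D^2}{\cosh\theta}+\psi_3D^3,
$$
where $\psi_2,\psi_3$ are even, continuous and compactly supported. Put $s=1/(1+z^2)$. On the physical line, $\psi_j/s$ is a continuous function of $s\in[0,1]$, so it is uniformly approximated by a real polynomial $P_j(s)$. Let $q_j=sP_j(s)$. As $sD^2$ and $sD^3$ are bounded, for sufficiently good approximations the bounded covector
$$
M^*=M^1+\frac{q_2M^2}{\cosh\theta}+q_3M^3\qquad\text{satisfies}\qquad M^*_a\Sh_a\geqslant c\quad\text{on }\RR.
$$
For $X\in\Hc$ we have $\int M^*\cdot X\,d\lambda=\int(f_1+q_2f_2+q_3f_3)\,d\lambda$. This integral is given by the residue at $z=i$, so it is a finite linear combination of derivatives of $X$ at $i\pi/2$. We take this combination as $\Phi_0$. It belongs to $\Nc(\Sh)$ by Proposition \ref{dual}.

Put $E_a=(M^*_a+\varepsilon M_a^\Phi)\Sh_a$. If $\Phi(W)=0$, then $M^\Phi$ is bounded, so $E_a\geqslant0$ for small $\varepsilon$. Hence $\Phi_0+\varepsilon\Phi\in\Nc(\Sh)$, and $\Phi$ lies in the span of $\Nc(\Sh)$.

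It remains to prove \eqref{gap}, so suppose that $\Phi(W)\neq0$. By \eqref{Mphi} we have $E_a\geqslant c-K''|\varepsilon|\jt^\gamma$ for some constant $K''$. Therefore,
$$
\Delta(\varepsilon)\leqslant\sum_a\int\big(|E_a|-E_a\big)\,d\lambda\lesssim|\varepsilon|\int_{K''|\varepsilon|\jt^\gamma\geqslant c}\jt^\gamma e^{-|\theta|}\,d\theta,
$$
which gives the upper bound. For the lower bound, apply \eqref{low} to $\Psi=\Phi_0+\varepsilon\Phi$ with $0<|\varepsilon|\leqslant1$ and
$$
t=\frac{2+|\Phi_0(-iz\Sh)|+|\Phi(-iz\Sh)|}{\varepsilon\,\Phi(W)},\qquad\log R=4(K|t|)^{1/\gamma}.
$$
As $\Psi(W)=\varepsilon\Phi(W)$, we get $\Delta(\varepsilon)\geqslant2R^{-1}-K'(1+t^2)R^{-3/2}\geqslant R^{-1}$ for small $\varepsilon$.
\end{proof}

The vector $W(i\tau)$ is real and nonzero, and for $\tau=\pi/2$ it lies in the plane of the slate. Hence we obtain the following corollary.

\begin{kor}\label{slate}
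Let $0<\tau\leqslant\pi/2$. Every linear form whose maximum over $\Mc_\tau$ is attained at $\Sh(i\tau)$ annihilates $W(i\tau)$. In particular, the sigma model is neither a vertex of a monolith nor a kink of the slate.
\end{kor}

\begin{rem}\label{zero}
The numerical test for a vertex in \cite[Sect. 3]{HIK} was the absence of zero modes of the linearized unitarity constraints. Bounded zero modes are indeed absent. If $X\in\Hc$ and all $X_a/\Sh_a$ are imaginary on $\RR$, then the functions $f_j$ in \eqref{dec2} are imaginary on $\RR$, so they vanish by \eqref{schwarz}. However, this does not make $\Sh$ a vertex. The map $W$ is an unbounded zero mode, and the cutoff \eqref{test} allows one to move along it in both directions, because $Y$ decays at high energy.
\end{rem}

\begin{rem}
For $N=4$ there is a direct check. We have $\Sh=(-a^2,ab,-b^2)$, where $a=(1+u)G_1$ and $b=(1-u)G_1$ are unimodular on the physical line. Crossing acts linearly on the pair $(a,b)$, and $\Cr$ is the symmetric square of this action. Hence $\big(-(\partial a)^2,\,\partial a\,\partial b,\,-(\partial b)^2\big)$ belongs to $\Hc$. It is $O(\jt^{-4})$, in agreement with $\gamma=4$, and on the physical line its components are real multiples of those of $\Sh$. These are the only properties of $Y$ used to derive \eqref{low}.
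\end{rem}

\section{Vertices of the monolith}\label{sec04}

\subsection{Main theorem}

We now turn to an arbitrary admissible $S$-matrix. Fix $0<\tau<\pi/2$ and let
$$
d\lambda_\tau=\frac{\sin\tau\,dx}{\pi(x^2+\sin^2\tau)}
$$
be the harmonic measure of $\HH$ at the point $z=i\sin\tau$, which corresponds to $\theta=i\tau$. The derivative $d\lambda_\tau/d\lambda$ is even, bounded and bounded away from zero.

\begin{thm}\label{main}
Let $N>2$ and $0<\tau<\pi/2$. For $S\in\Sc$ the following conditions are equivalent.
\begin{enumerate}
\item $S$ is one of the two constants $\pm(1,1,1)$.
\item $S$ is a vertex of $\Sc$.
\item $S(i\tau)$ is a vertex of the monolith $\Mc_\tau$.
\item The three functionals $X\mapsto X_a(i\tau)$ belong to the span of $\Nc(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). As $\Sc=-\Sc$, it is enough to consider $S=e_1$, for which we extend the argument of \cite[Sect. 3]{CHKV}. The covector $n=(1,1,N)$ annihilates $e_3$, so it is a density of the functional $X\mapsto n\cdot X(i\pi/2)$. By Corollary \ref{real} and Proposition \ref{dual}, adding a large multiple of this normal functional to any $\Phi\in\Oc'$ gives an element of $\Nc(e_1)$. This proves (2). Next, let
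$$
M=t_1\,(0,1,1)+t_2\,(1,0,N-1)+\frac{t_3}{\cosh\theta}\,(2,N,-N-2).
$$
The first two covectors annihilate $e_3$, and the third annihilates $e_1$ and $e_2$. Thus for $X\in\Hc$ the product $M\cdot X$ is a bounded holomorphic function of $z$, and $M(i\tau)\cdot X(i\tau)=\int M\cdot X\,d\lambda_\tau$. If $t_1,t_2>0$ and $t_3$ is real and small, all $M_a$ are positive on $\RR$. Hence the forms maximized at $e_1\in\Mc_\tau$ contain an open set, which proves (3).

Clearly, each of (2) and (3) implies (4). Assume (4). By Lemma \ref{l1} below, the components of $S$ are analytic and unimodular on $\RR$, so we can consider the curve
\begin{equation}\label{zeta}
\zeta=(\zeta_1,\zeta_2)=(S_0/S_+,\ S_-/S_+),\qquad\theta\in\RR,
\end{equation}
on the torus. If $\zeta$ is not identically $(1,1)$, then by Lemma \ref{l2} it has a limit different from $(1,1)$ as $\theta\to+\infty$. Lemma \ref{l3} shows that this is impossible, and that $\zeta\equiv(1,1)$ implies (1).
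\end{proof}

\subsection{Three lemmas}

Throughout this subsection, $S\in\Sc$ satisfies condition (4) of Theorem \ref{main}. We denote by $\sigma_1,\sigma_2,\sigma_3$ its coordinates \eqref{sig}, and we write $\Pi=S_0S_-S_+$ and $S'=dS/d\theta$. We shall twice use the following observation: if $p$ is an entire function, then
\begin{equation}\label{liou}
|p(z)|\lesssim\frac{(1+|z|)^2}{|\im z|}\qquad\text{implies}\qquad p\text{ is a polynomial of degree at most }1.
\end{equation}
Indeed, $|z^2-R^2|=2R\,|\im z|$ on the circle $|z|=R$. The maximum principle for $(z^2-R^2)p(z)$ therefore gives $|p(z)|\lesssim R$ for $|z|\leqslant R/2$ and $R\geqslant1$.

\begin{lem}\label{l1}
The map $S$ continues holomorphically across $\RR$, and $|S_a|=1$ on $\RR$. Moreover, the following assertions hold.
\begin{enumerate}
\item There exists a meromorphic covector $M$ on $\Sigma$ such that $M\cdot S=1$ and such that $\omega M$ and $M\cdot e_1$ are bounded.
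\item There exists a function $V\not\equiv0$, holomorphic in $\HH$ and across $\RR$, such that $|V(z)|\lesssim1+|z|$. On the physical line, $V\Pi$ is real and even, and $V\,S\times S'$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\in\RR^3$. The functional $X\mapsto n\cdot X(i\tau)$ is a difference of two normals. By Proposition \ref{dual}, there exists a bounded $M\colon\RR\to\CC^3$ with $M(-\theta)=\overline{M(\theta)}$ such that
\begin{equation}\label{rep}
n\cdot X(i\tau)=\int M\cdot X\,d\lambda_\tau\qquad\text{for all }X\in\Hc.
\end{equation}
In addition, the functions $D_a=M_aS_a$ are real, hence even, and $M_a=0$ almost everywhere on the set where $|S_a|<1$.

Replacing $X$ by $fX$ in \eqref{rep}, we get $\int f\,(M\cdot X)\,d\lambda_\tau=f(i\sin\tau)\,n\cdot X(i\tau)$. This holds for bounded $f\in\Oc_0$, and so for all bounded holomorphic $f$ on $\HH$. By (H3), $M\cdot X$ extends to a bounded holomorphic function of $z$, with the value $n\cdot X(i\tau)$ at $z=i\sin\tau$. Taking $X=e_1,e_2,\omega e_3$, we see that $M$ extends meromorphically to $\Sigma$, with $\omega M$ and $M\cdot e_1$ bounded, and
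$$
M(i\pi-\theta)=\Cr^tM(\theta),\qquad M(i\tau)=n.
$$
Each $D_a$ continues across $\RR$ by (H1).

Choose for a moment $n$ with nonzero components. Then $M_a\neq0$ almost everywhere, so $|S_a|=1$ almost everywhere. The nonzero bounded function $(\omega M_a)S_a$ continues across $\RR$. By (H4), applied through the conformal map $\omega$, so does the inner factor of $S_a$. The outer factor of $S_a$ continues as well, since its modulus equals $1$ on $\RR$. This proves the first statement. Consequently, for every $n$ the functions $M_a=D_a/S_a$ continue across $\RR$.

The bounded function $M\cdot S$ of $z$ is real on $\RR$, so it is a real constant. Next, consider $b=\cosh\theta\,M\cdot S'$. It is holomorphic in $\Sigma$ and invariant under crossing, so it is a holomorphic function of $z\in\HH$, and it continues across $\RR$. On the physical line we have $b=\cosh\theta\sum_aD_aS_a'/S_a$, which is imaginary and even. Thus $b$ extends to an entire function by reflection. If $\delta$ is the distance from $\theta$ to the boundary of $\Sigma$, then
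$$
\im z=\cosh(\re\theta)\sin(\im\theta)\leqslant(1+|z|)\,\delta.
$$
Hence Cauchy's estimate gives $|S'|\lesssim(1+|z|)/\im z$. Also, $|\cosh\theta\,M|=|z+i|\,|\omega M|\lesssim1+|z|$. By \eqref{liou} and evenness, $b$ is an imaginary constant.

Now let $n$ run through the standard basis of $\RR^3$, and let $\Mb$ be the matrix whose rows are the resulting covectors. Then $\Mb(i\tau)$ is the identity matrix, and there are constant vectors $\alpha,\beta\in\RR^3$ such that
$$
\Mb S=\alpha\qquad\text{and}\qquad\cosh\theta\;\Mb S'=i\beta.
$$
As $\det\Mb\not\equiv0$ and $S\not\equiv0$, we have $\alpha\neq0$. So a multiple of one of the rows satisfies (1).

Finally, set $V=\cosh\theta\,\det\Mb$. Up to a constant factor, it equals
$$
(z+i)\det(\Mb e_1,\ \Mb e_2,\ \omega\Mb e_3),
$$
and the entries of this determinant are bounded holomorphic functions of $z$. On the physical line, $V\Pi$ is $\cosh\theta$ times the determinant of the real even matrix $(\Mb_{ja}S_a)$. By \eqref{cross} we have $V\,S\times S'=i\,\Mb^t(\alpha\times\beta)$, which is bounded on $\RR$. This proves (2).
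\end{proof}

\begin{lem}\label{l2}
If the curve \eqref{zeta} is not identically $(1,1)$, then it has a limit as $\theta\to+\infty$, and the limit is different from $(1,1)$.
\end{lem}

\begin{proof}
By \eqref{sig} we have
\begin{equation}\label{s13}
\sigma_1=-\frac{S_+(1-\zeta_1)}N\qquad\text{and}\qquad\sigma_3=\frac{S_+(1-\zeta_2)}2.
\end{equation}
Crossing exchanges these two functions, so neither of them vanishes identically. Introduce
$$
T=\sigma_1\sigma_3(\sigma_1-\sigma_3)\qquad\text{and}\qquad Q=T/\Pi.
$$
The function $Q$ is holomorphic near the physical line. On this line $|\zeta_1|=|\zeta_2|=1$, so \eqref{s13} gives
$$
4N^2Q=2\,|1-\zeta_1|^2\,(1-\bar\zeta_2)+N\,|1-\zeta_2|^2\,(1-\bar\zeta_1).
$$
Since $\re(1-\bar\zeta_j)=\frac12|1-\zeta_j|^2$, we obtain the key identity
\begin{equation}\label{key}
\re Q=\frac{N+2}2\,|\sigma_1\sigma_3|^2\qquad\text{on }\RR.
\end{equation}
In particular, off the discrete set of real zeros of $Q$, the argument $\phi=\arg Q$ lies in $(-\pi/2,\pi/2)$. Let $F$ be a holomorphic function on $\HH$ whose imaginary part is the Poisson integral of $\phi$, and let $h=e^F$. Both $h$ and $1/h$ have positive real part.

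The function $T$ is bounded and changes sign under crossing, so $T/\omega$ is a bounded holomorphic function of $z$. With $V$ from Lemma \ref{l1}, the same then holds for
$$
U=\frac{VT}{\cosh\theta}=\frac{iV}{z+i}\cdot\frac T\omega .
$$
We claim that $p=U/h$ is a nonzero real constant.

Let $x_0\in\RR$ and write $Q=(z-x_0)^kQ_1$ near $x_0$, where $Q_1(x_0)\neq0$. To the left and to the right of $x_0$, the difference $\phi-\im\log Q_1$ takes constant values $c_-,c_+\in\pi\ZZ$. As $|\phi|<\pi/2$, the integer $j=(c_--c_+)/\pi$ belongs to $\{-1,0,1\}$, and $j=0$ if $k=0$. In all cases $j\leqslant k$. The imaginary part of
$$
F-\log Q_1-j\log(z-x_0)
$$
is bounded in a half-disc centered at $x_0$ and constant on its punctured diameter. By reflection, this function is holomorphic at $x_0$. Hence $h$ is meromorphic at $x_0$, of order $j$. On the other hand, $U=V\Pi Q/\cosh\theta$ vanishes at $x_0$ to order at least $k$. Therefore $p$ continues holomorphically across $\RR$. Off the zeros of $Q$ we have
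\begin{equation}\label{preal}
p=V\Pi\,\frac{|Q|}{|h|\cosh\theta}\qquad\text{on }\RR.
\end{equation}
Thus $p$ is real on $\RR$ and extends to a nonzero entire function. By (H5) for $1/h$ and by \eqref{liou}, it is a polynomial of degree at most $1$. As $V\Pi$ is even, \eqref{preal} shows that $p(x)$ and $p(-x)$ have the same sign for almost all $x$. This proves the claim.

We now have $1/h=p\cosh\theta/(V\Pi Q)$. By \eqref{key} and \eqref{preal}, almost everywhere on $\RR$,
$$
\re\frac1h=\frac{|p|\cosh\theta}{|V|}\cdot\frac{\re Q}{|T|^2}=\frac{N+2}2\cdot\frac{|p|\cosh\theta}{|V|\,|\sigma_1-\sigma_3|^2}.
$$
This function belongs to $L^1(\lambda)$ by (H5). In other words,
\begin{equation}\label{int}
\int_\RR\frac{d\theta}{|V|\,|\sigma_1-\sigma_3|^2}<\infty.
\end{equation}

Put $\rho=|1-\zeta_1|+|1-\zeta_2|$. By \eqref{s13} we have $|\sigma_1-\sigma_3|\leqslant\rho$. The numbers $|\zeta_1'|$ and $|\zeta_2'|$ are the moduli of two components of $S\times S'$, so they are $O(1/|V|)$ by Lemma \ref{l1}. Hence \eqref{int} implies
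$$
I:=\int_\RR\frac{|\zeta_1'|+|\zeta_2'|}{\rho^2}\,d\theta<\infty.
$$
Since $\rho\leqslant4$, the curve $\zeta$ has finite length, and so it has a limit. Choose $\theta_0$ with $\rho(\theta_0)>0$. The function $\rho$ is locally Lipschitz with $|\rho'|\leqslant|\zeta_1'|+|\zeta_2'|$. Therefore $1/\rho\leqslant1/\rho(\theta_0)+I$ on the maximal interval around $\theta_0$ on which $\rho>0$. It follows that this interval is $\RR$ and that $\rho$ is bounded away from zero, so the limit is not $(1,1)$.
\end{proof}

\begin{lem}\label{l3}
If the curve \eqref{zeta} has a limit as $\theta\to+\infty$, then the limit is $(1,1)$. If $\zeta\equiv(1,1)$, then $S=\pm e_1$.
\end{lem}

\begin{proof}
Let $M$ be as in Lemma \ref{l1}(1), and let $s$ be the limit of $(\zeta_1,\zeta_2,1)$. Then $S(\xi)\times s\to0$ as $\xi\to+\infty$, so $S(\xi+i\pi/2)\times s\to0$ by (H6). The covector $M(\xi+i\pi/2)$ is bounded for $\xi\geqslant1$ and $M\cdot S=1$, so $S(\xi+i\pi/2)$ stays away from zero. Hence it has a limit point $v$ which is a nonzero multiple of $s$. In particular, $|v_0|=|v_-|=|v_+|$.

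By \eqref{sym}, we have $\Cr S=\overline S$ on the line $\im\theta=\pi/2$. Thus $\Cr v=\bar v$, which means that the coordinates \eqref{sig} of $v$ have the form $(\bar c,r,c)$ with $r\in\RR$ and $c\in\CC$. The equality $|v_-|=|v_+|$ gives $r\re c=0$. Consequently,
$$
0=|v_0|^2-|v_+|^2=N^2|c|^2+2N\re(c^2)\geqslant N(N-2)\,|c|^2.
$$
As $N>2$, we get $c=0$. So $v$ is a multiple of $e_1$, which proves the first assertion.

If $\zeta\equiv(1,1)$, then $S=fe_1$, where $f\in\Oc_0$ is bounded and $|f|=1$ on $\RR$. Its inverse $1/f=M\cdot e_1$ is bounded as well, so $|f|\equiv1$ and $f$ is constant. Being real on the imaginary axis, it equals $\pm1$.
\end{proof}

\end{document}
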